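\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\Ans}{Ans}
\DeclareMathOperator{\subw}{subw}
\DeclareMathOperator{\bag}{bag}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\smset}{\mathbf{Set}}

\title{Aggregation Costs More Than Querying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of aggregating over the answers to a conjunctive query. On tables with $N$ rows, a query of submodular width $w$ can be decided in time $N^{w+o(1)}$. It can be aggregated at the same cost in any commutative semiring where $1+1=1$. Whether this extends to counting, and to general semirings, has been an open problem. We prove that it does not for algorithms that compute with the semiring operations. There are queries on binary tables, of arbitrarily large width $w$, for which monotone arithmetic circuits that count the answers need size $N^{(1+\delta)w}$, where $\delta>0$ is an absolute constant. The bound is unconditional. It also applies to arbitrary linear combinations of computations along tree decompositions, such as inclusion--exclusion, and in this form it holds over every commutative semiring where $1+1\neq1$.

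\medskip
\noindent\emph{Keywords:} aggregation, conjunctive queries, semirings, submodular width, arithmetic circuits
\end{abstract}

\section{Introduction}

This paper is about the price of adding things up. To say what is being added, we first recall how querying and aggregation look in categorical database theory.

Following Spivak, Garner and Fairbanks \cite{SGF}, a schema is a category $c$, an instance is a functor $X\colon c\to\smset$, and a conjunctive query is a representable functor on instances. Data migration is built from disjoint unions of such queries. We will only need queries of a very plain kind. Given a graph $G$, take a set $X(v)$ for each vertex and a table $X(e)\subseteq X(u)\times X(v)$ for each edge $e=uv$, and ask for the limit
\[
  \Ans(X)=\Big\{\omega\in\prod_v X(v)\ \Big|\ \omega_e:=(\omega_u,\omega_v)\in X(e)\text{ for every edge }e=uv\Big\}.
\]
For example, if $G$ is a triangle and each table lists the air routes between cities, then $\Ans(X)$ is the set of round trips with three legs.

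To aggregate, we give each row $r$ an attribute $t_r$. There are now two things to combine: the rows within one answer, and the different answers. So we take attributes in a commutative semiring $R$ and, as in \cite{GKT,FAQ}, form
\begin{equation}\label{eqn.agg}
  \sum_{\omega\in\Ans(X)}\ \prod_e t_{\omega_e}.
\end{equation}
If $R=\nn$ and $t_r\in\{0,1\}$ records whether a route is in service, this counts round trips. If $R$ is the $(\min,+)$ semiring and $t_r$ is a fare, it finds the lowest price. If $R$ is the Boolean semiring, it says whether there is an answer at all.

The question raised in \cite{SGF} is how querying and aggregation can work together. That paper shows that both can be \emph{expressed} in one framework. We ask whether they can also be \emph{computed} at one price.

\subsection{From unions to disjoint unions}

Listing $\Ans(X)$ is usually wasteful. It is better to choose a tree decomposition of $G$, store a short list of partial answers at each node, and pass partial sums along the tree \cite{Yan}. We call a set of answers presented in this way a \emph{tree join}.

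It is better still to use different decompositions for different answers. Marx \cite{Marx} introduced the \emph{submodular width} $\subw(G)$ to measure what this achieves. The PANDA algorithm of Abo Khamis, Ngo and Suciu \cite{PANDA} attains it: if every table has at most $N$ rows, then
\begin{center}
  \emph{the answers are a union of tree joins of total size $N^{\subw(G)+o(1)}$.}
\end{center}
This union need not be disjoint. Overlaps are harmless when $1+1=1$, but a sum or a count must see each answer once. An algorithm for general semirings was given in \cite{FAQAI}, at the price of a potentially larger exponent, the sharp submodular width. Whether $\subw(G)$ itself can be reached for counting is listed as open in the recent survey \cite{Tutorial}.

The known lower bounds stop short of this question. Fan, Koutris and Zhao \cite{FKZ} showed that circuits for \eqref{eqn.agg} over the tropical semiring are governed by the entropic width, which is at most $\subw(G)$. Berkholz and Vinall-Smeeth \cite{BVS} bounded the size of factorised representations from below in terms of $\subw(G)$. These bounds apply even when overlaps are allowed, so they cannot exceed $N^{\subw(G)}$. Separations between width measures appear in \cite{LMS,BG}. However, a gap between two widths does not by itself rule out a better algorithm.

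We will show that, for computations along tree decompositions,
\begin{center}
  \emph{submodular width suffices for aggregation in $R$ if and only if $1+1=1$ in $R$.}
\end{center}
More precisely, Theorem~\ref{thm.main} gives graphs of arbitrarily large submodular width that require cost
\[
  N^{(1+10^{-8})\subw(G)}
\]
in every commutative semiring with $1+1\neq1$. Arbitrary coefficients are allowed, so when $R$ is a ring, subtracting the overlaps does not help. The same bound holds for all monotone arithmetic circuits, and hence for every algorithm that computes \eqref{eqn.agg} in a general semiring using the semiring operations. It does not cover methods such as fast matrix multiplication; see Remark~\ref{rem.scope}.

\subsection{Diamonds}

Our graphs are built from \emph{diamonds}: four-cycles $x_1y_1x_2y_2$ with the chord $y_1y_2$. In our instances the values are words, and there is a trade-off near a certain critical Hamming distance between $x_1$ and $x_2$. If they are closer than this, there are relatively few possible pairs $(x_1,x_2)$. If they are farther apart, there are relatively few possible answers $(x_1,x_2,y_1,y_2)$.

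We take many groups of diamonds. Each group gets a tree decomposition that is cheap when the words in that group are close. One more decomposition is cheap when the words in all groups are far apart. Every answer is then cheap somewhere, which is all that querying needs.

The trouble comes from answers that are close in several groups. The corresponding decompositions have to share them, so each needs to know about distances in the \emph{other} groups. We arrange that in each of these decompositions, the $x_1$'s and $x_2$'s of the other groups lie on opposite sides of a nearly full bag. Telling close from far across this bag takes a matrix of large rank, and there is no room for one.

\subsection{Plan of the paper}

In Section~\ref{sec.plans} we define plans, a model of computation that includes both tree joins and monotone circuits. In Section~\ref{sec.diamond} we study the diamond. In Section~\ref{sec.graph} we assemble diamonds into a graph and describe its tree decompositions. In Section~\ref{sec.agg} we prove the lower bound. Its proof is self-contained; we use PANDA only for the known upper bound.

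\subsection{Notation}

Graphs $G=(V,E)$ are finite and simple, with at least two edges and no isolated vertices. Semirings are commutative, with $0$ and $1$, and we identify natural numbers with their images in a semiring. We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement, and $\omega|_U$ for the restriction of a tuple to $U\subseteq V$. Rows of different tables are regarded as distinct. In asymptotic notation the graph is fixed and $N\to\infty$.

\section{Plans and circuits}\label{sec.plans}

In this section we say what it means to compute an aggregate at a given cost. Throughout, $R$ is a semiring.

\subsection{Queries and their width}

\begin{definition}[Instance, answer]
The \emph{schema} of a graph $G$ is the category with objects $V\sqcup E$ and an arrow $e\to v$ whenever $v\in e$. An \emph{instance} is a functor $X$ from this category to finite sets in which each $X(uv)$ is a subset of $X(u)\times X(v)$ and the arrows are the projections. Its \emph{size} is the largest cardinality of any $X(v)$ or $X(e)$. Its \emph{answers} are the elements of $\Ans(X)=\lim X$.
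\end{definition}

\begin{definition}[Tree decomposition, branch]
A \emph{tree decomposition} of $G$ is a finite tree $T$ with a set $\bag(\tau)\subseteq V$ at each node, such that every edge lies in a bag, and the nodes whose bags contain any given vertex form a nonempty subtree.

Fix a node $\tau$. Each vertex outside $\bag(\tau)$ occurs in exactly one component of $T-\tau$. This partitions $V\setminus\bag(\tau)$ into sets, which we call the \emph{branches} at $\tau$.
\end{definition}

\begin{definition}[Submodular width \cite{Marx}]
Call $h\colon 2^V\to\mathbb{R}$ \emph{admissible} if it is monotone and submodular, $h(\varnothing)=0$, and $h(e)\le1$ for every edge $e$. Then
\[
  \subw(G)=\sup_{h\text{ admissible}}\ \min_T\ \max_{\tau\in T}\ h(\bag(\tau)).
\]
\end{definition}

An admissible function is subadditive, and in particular $h(U)\le|U|$. Given a tree decomposition, we say that two vertices \emph{meet} if they lie in a common bag. The following facts are standard.

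\begin{lemma}\label{lem.meet}
In any tree decomposition:
\begin{enumerate}[(1)]
\item a set of vertices that meet pairwise lies in one bag;
\item if $u$ and $u'$ do not meet, then the vertices that meet both lie in one bag.
\end{enumerate}
\end{lemma}
\begin{proof}
The first is the Helly property of subtrees of a tree. For the second, the subtrees of $u$ and $u'$ are disjoint, and any subtree intersecting both contains the path between them.
\end{proof}

\subsection{Plans}

\begin{definition}[Box, plan]\label{def.plan}
Let $X$ be an instance and $\tau$ a node of a tree decomposition. A \emph{box at $\tau$} is a function $\Ans(X)\to R$ of the form
\[
  \omega\ \mapsto\ \rho\cdot\big[\omega|_{\bag(\tau)}=z\big]\cdot\prod_{U}\varphi_U(\omega|_U),
\]
where $\rho\in R$, the tuple $z$ is fixed, $U$ ranges over the branches at $\tau$, and the $\varphi_U$ are arbitrary $R$-valued functions.

A \emph{plan} for $X$ over $R$ is a finite family of tree decompositions $T_i$, functions $f_i\colon\Ans(X)\to R$, and natural numbers $s_i$, such that
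\begin{itemize}
\item $\sum_i f_i(\omega)=1$ for every answer $\omega$; and
\item for every node $\tau$ of $T_i$, the function $f_i$ is a sum of at most $s_i$ boxes at $\tau$.
\end{itemize}
Its \emph{cost} is $\sum_i s_i$.
\end{definition}

In other words, $f_i(\omega)$ is the share of the answer $\omega$ that is handled by $T_i$. Nothing is charged for finding the plan.

\begin{example}[Tree joins and inclusion--exclusion]\label{ex.treejoin}
A \emph{tree join} is a set
\[
  J=\{\omega\in\Ans(X)\mid \omega|_{\bag(\tau)}\in L_\tau\text{ for all }\tau\},
\]
specified by a tree decomposition and a list $L_\tau$ of tuples at each node. Its \emph{size} is $\max_\tau|L_\tau|$. For a fixed decomposition, dynamic programming sums $\prod_e t_{\omega_e}$ over $J$ with a number of operations proportional to the size.

Every bag at a node other than $\tau$ lies in the union of $\bag(\tau)$ and one branch at $\tau$. So the indicator function $1_J$ is a sum of $|L_\tau|$ boxes at $\tau$. Hence any identity
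\[
  \sum_i\rho_i\,1_{J_i}=1\qquad\text{on }\Ans(X),\text{ with }\rho_i\in R,
\]
gives a plan whose cost is the total size of the $J_i$. This includes partitions of the answers. When $R$ is a ring, it includes every correction of overlaps by inclusion--exclusion.
\end{example}

\begin{theorem}[\cite{PANDA}]\label{thm.panda}
Fix a graph $G$. For every instance $X$ of size at most $N$, the set $\Ans(X)$ is a union of tree joins of total size at most $N^{\subw(G)+o(1)}$, whose decompositions are taken from a finite list depending only on $G$.
\end{theorem}

\subsection{Circuits}

\begin{definition}[Counting circuit, tidy circuit]
A \emph{circuit} for $X$ over $R$ is a sequence of gates, the last of which is the output. Each gate is a variable $t_r$ for a row $r$, a constant in $R$, or the sum or product of two earlier gates. The \emph{size} is the number of gates.

The circuit \emph{counts} if, whenever each variable is set to $0$ or $1$, it returns the number of answers all of whose rows are set to $1$.

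Now replace each constant by a fresh indeterminate and expand the output over $\nn$. The circuit is \emph{tidy} if, in every resulting monomial, the rows that occur are exactly the rows of some answer.
\end{definition}

A circuit that computes \eqref{eqn.agg} for all attributes certainly counts. A tidy circuit may produce an answer many times and cancel the surplus. What it may not do is produce and then cancel terms that are not answers.

\begin{example}[Monotone circuits]\label{ex.monotone}
A circuit is \emph{monotone} if it is a circuit over $\mathbb{R}_{\ge0}$. Suppose that such a circuit counts and that $\Ans(X)\neq\varnothing$. Simplify away all gates that compute $0$. Multilinear real polynomials are determined by their values on $\{0,1\}$. So lowering all positive exponents in the output to $1$ yields the polynomial \eqref{eqn.agg}. Since nothing cancels, the circuit is tidy.
\end{example}

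Reading tree decompositions off a monotone circuit is a known technique \cite{KPR,FKZ}. We need a version that keeps track of coefficients.

\begin{proposition}[Circuits give plans]\label{prop.circuit}
A tidy counting circuit of size $s$ gives a plan of cost $O(s)$, where the constant depends only on $G$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the semiring of polynomials over $\nn$ in the fresh indeterminates. Sums and products of nonzero elements of $\Lambda$ are nonzero. We work over $\Lambda$ and substitute the constants at the end. Discard the gates that do not feed the output. Every monomial at a gate now divides a monomial of the output, so it involves at most one row of each table.

\emph{Step 1: scopes.} For a gate $g$ and sets $J\subseteq I\subseteq E$, define $g[I,J]$ as follows. Keep the terms of $g$ whose rows come from exactly the tables in $I$. In these, set the variables from $I\setminus J$ to $1$, and lower the exponents of the remaining row variables to $1$. This operation preserves sums, and
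\[
  (gg')[I,J]=\sum_{I_1\cup I_2=I}g[I_1,J\cap I_1]\cdot g'[I_2,J\setminus I_1].
\]
So the nonzero $g[I,J]$ are computed by a circuit of size $O(s)$ in which every gate has a \emph{scope} $J$: each of its monomials has one row variable from each table in $J$, and no others. The summands at a sum gate have the same scope, and the factors at a product gate have disjoint scopes. We use this circuit from now on. Its output, taken at $I=J=E$, has the form
\[
  F=\sum_{\omega\in\Ans(X)}f(\omega)\prod_e t_{\omega_e},\qquad f(\omega)\in\Lambda.
\]
Setting the rows of $\omega$ to $1$ and all other rows to $0$ in the original circuit shows that $f(\omega)$ becomes $1$ in $R$.

\emph{Step 2: bracketings.} A \emph{bracketing} of a nonempty $J\subseteq E$ is an ordered rooted binary tree with leaf set $J$. We split each gate of nonempty scope as $g=\sum_\sigma g^\sigma$, summed over the bracketings of its scope.
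\begin{itemize}
\item For a variable, $g^\sigma=g$.
\item The operation $g\mapsto g^\sigma$ preserves sums, and products with gates of empty scope.
\item Suppose $g_1,g_2$ have nonempty scopes, and let $\sigma_1,\sigma_2$ be the subtrees below the root of $\sigma$. Then $(g_1g_2)^\sigma=g_1^{\sigma_1}g_2^{\sigma_2}$ if these subtrees bracket the respective scopes, and $(g_1g_2)^\sigma=0$ otherwise.
\end{itemize}
Let $f_\sigma(\omega)$ be the coefficient of $\prod_e t_{\omega_e}$ in $F^\sigma$. Then $\sum_\sigma f_\sigma=f$.

\emph{Step 3: boxes.} A bracketing $\sigma$ of $E$ becomes a tree decomposition if we put each vertex $v$ into the bags of the smallest subtree containing the leaves $e\ni v$. At a leaf $e$ there is only one branch. So $f_\sigma$ is a sum of boxes there, one for each row of $X(e)$ used by the circuit.

An internal node $\tau$ divides $E$ into the leaf sets $E_1,E_2$ of its two subtrees $\sigma_1,\sigma_2$ and the remainder $E_3$. Its bag consists of the vertices incident with at least two of these sets. Its $i$th branch consists of the vertices incident only with $E_i$. Induction along the rules of Step 2 gives
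\[
  F^\sigma=\sum_{g=g_1g_2}g_1^{\sigma_1}\,g_2^{\sigma_2}\,\kappa_g,
\]
where $g$ ranges over the product gates whose factors have scopes $E_1,E_2$, and $\kappa_g$ is a polynomial over $\Lambda$ of scope $E_3$.

Consider a nonzero summand. Nothing cancels over $\Lambda$, so every choice of one monomial from each of its three factors multiplies to the monomial of an answer. These choices are independent. Hence a vertex incident with two of the $E_i$ takes the same value in all of them. The coefficients of the summand therefore form a box at $\tau$.

Thus $f_\sigma$ is a sum of $O(s)$ boxes at every node. The number of bracketings depends only on $G$, and substituting the constants gives the plan.
\end{proof}

\subsection{Semirings in which $1+1\neq1$}

Our lower bound uses linear algebra, but a semiring need not map to any field. An example is $\{0,1,\text{many}\}$. The next lemma provides a substitute.

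Write $u\le v$ if $u+w=v$ for some $w\in R$. This preorder respects sums and products. Let $R_0$ be the subsemiring of those $u$ with $u\le l$ for some $l\in\nn$. It contains every summand of $1$.

\begin{lemma}[Passing to a field]\label{lem.field}
If $1+1\ne1$ in $R$, then there are a field $\ff$ and a function $\chi\colon R_0\to\ff$ such that $\chi(0)=0$, $\chi(uv)=\chi(u)\chi(v)$, and
\[
  \sum_i u_i=1\quad\Longrightarrow\quad\sum_i\chi(u_i)=1.
\]
\end{lemma}
\begin{proof}
If the ring completion of $R_0$ is nonzero, take its quotient by a maximal ideal. Otherwise $u+1=u$ for some $u\in R_0$, and hence $l+1=l$ in $R$ for some integer $l\ge1$.

Call a subset of $R_0$ a \emph{lower ideal} if it contains $0$, is closed under sums, and is downward closed. It is then closed under multiplication by elements of $R_0$. The set $I=\{u\mid 1+u\le1\}$ is a lower ideal. It does not contain $1$: otherwise it would contain $l$, so $1=l+w$ for some $w$, and then $1+1=l+1+w=1$.

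By Zorn's lemma, choose a lower ideal $\mathfrak p\supseteq I$ that is maximal among those not containing $1$. If $u,v\notin\mathfrak p$, then $1\le p+iu$ and $1\le p'+i'v$ for some $p,p'\in\mathfrak p$ and $i,i'\in\nn$. Multiplying these shows that $uv\notin\mathfrak p$. So $\chi(u)=[u\notin\mathfrak p]\in\mathbb{Q}$ is multiplicative.

Suppose that $\sum_i u_i=1$. At least one summand lies outside $\mathfrak p$. Let $u,v$ be summands with different indices, and put $y=(uv)^l$. Then $ly\le(u+v)^{2l}\le1$, say $ly+w=1$. It follows that $1+y=(l+1)y+w=1$. Hence $y\in\mathfrak p$, so $u$ or $v$ lies in $\mathfrak p$. Thus exactly one summand lies outside $\mathfrak p$.
\end{proof}

\section{The diamond}\label{sec.diamond}

The \emph{diamond} is the graph on $x_1,x_2,y_1,y_2$ with every edge except $x_1x_2$. In this section we give an inequality for it, an instance that makes the inequality tight, and a way of arranging the answers of that instance in a matrix.

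\subsection{An inequality and a tight instance}

\begin{lemma}\label{lem.ineq}
Every admissible function on the diamond satisfies
\[
  h(x_1x_2)+h(x_1x_2y_1y_2)+h(y_1)+h(y_2)\le4.
\]
\end{lemma}
\begin{proof}
Submodularity gives $h(x_1x_2y_i)+h(y_i)\le h(x_1y_i)+h(x_2y_i)\le2$ for $i=1,2$. It also gives $h(x_1x_2)+h(x_1x_2y_1y_2)\le h(x_1x_2y_1)+h(x_1x_2y_2)$. Add these three inequalities.
\end{proof}

From now on $n$ is a positive multiple of $192$, and $N=12^n$.

\begin{definition}[Word instance]\label{def.word}
The values of $y_1$ and $y_2$ are the words of length $n$ over $\{1,2,3,4\}$. The values of $x_1$ and $x_2$ are the words of length $n$ whose letters are two-element subsets of $\{1,2,3,4\}$. The five tables require that, in every position,
\[
  y_1\in x_i,\qquad y_2\notin x_i\qquad(i=1,2),\qquad y_1\neq y_2.
\]
The \emph{distance} of an answer is the number of positions in which $x_1$ and $x_2$ differ.
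\end{definition}

Each table has exactly $N$ rows. Given two distinct elements of $\{1,2,3,4\}$, exactly two of the subsets contain the first and omit the second. Labeling these $0$ and $1$ identifies the set of answers with
\begin{equation}\label{eqn.coords}
  X(y_1y_2)\times\ff_2^n\times\ff_2^n.
\end{equation}
So the number of answers at distance $\ell$ is $D_\ell=24^n\binom n\ell$.

Now fix a pair $(x_1,x_2)$ that occurs in such an answer. There are four choices for $(y_1,y_2)$ in each position where $x_1$ and $x_2$ agree, and one choice in each position where they differ. So the pair occurs in exactly $4^{n-\ell}$ answers, and the number of such pairs is $A_\ell=6^n4^\ell\binom n\ell$.

Consequently, in a uniformly random answer at distance $\ell$, the pair $(x_1,x_2)$ is uniform on $A_\ell$ values, the pair $(y_1,y_2)$ is uniform on $N$ values, and each $y_i$ is uniform on $4^n$ values.

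The critical distance is $2n/3$. Write $A=A_{2n/3}$ and $D=D_{2n/3}$. Stirling's formula gives $\binom{n}{2n/3}=(3\cdot4^{-1/3})^nN^{o(1)}$. Hence
\[
  A=N^{a+o(1)},\qquad D=N^{d+o(1)},\qquad 4^n=N^b,
\]
where
\[
  a=\log_{12}(18\cdot4^{1/3})\approx1.35,\qquad
  d=\log_{12}(72\cdot4^{-1/3})\approx1.54,\qquad
  b=\log_{12}4\approx0.56.
\]
Since $18\cdot72\cdot4^2=12^4$, these exponents meet the bound of Lemma~\ref{lem.ineq} exactly:
\begin{equation}\label{eqn.tight}
  a+d+2b=4.
\end{equation}
Beyond the critical distance, pairs become more numerous, while answers become scarcer only at a bounded rate. Indeed, $\binom{n}{\ell+1}/\binom n\ell=(n-\ell)/(\ell+1)$, so
\begin{equation}\label{eqn.ratios}
  A_{\ell+1}\ge\tfrac43A_\ell\quad\text{and}\quad D_{\ell+1}\ge\tfrac13D_\ell
  \qquad\text{for }\ \tfrac{2n}3\le\ell<\tfrac{3n}4.
\end{equation}

\subsection{A matrix of answers}

A \emph{group} consists of $k$ disjoint diamonds, each carrying the word instance. We speak of its $x_1$-vertices, its $x$-vertices (all the $x_1$'s and $x_2$'s), and so on. A random answer of a group is \emph{typical} if its diamonds are independent and each is uniform at distance $2n/3$. Put
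\[
  \Theta=2^{kn/192}=N^{\gamma k},\qquad\text{where }\ \gamma=\frac1{192\log_212}>\frac1{690}.
\]

\begin{proposition}[Typical on the diagonal, far apart elsewhere]\label{prop.matrix}
There is a random $\Theta\times\Theta$ matrix $(\omega^{\mu\nu})$ of answers of a group with the following properties.
\begin{enumerate}[(1)]
\item All entries agree at the $y$-vertices. The values at the $x_1$-vertices depend only on $\mu$, and those at the $x_2$-vertices only on $\nu$.
\item Each diagonal entry is typical.
\item If $\mu\neq\nu$, then $\omega^{\mu\nu}$ takes any prescribed values at the $x$-vertices with probability at most $\Theta^{-3}A^{-k}$. It equals any prescribed answer with probability at most $\Theta^{16}D^{-k}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with a typical answer. In each diamond, \emph{mark} a uniformly random sequence of $n/12$ distinct positions among the $n/3$ positions where $x_1$ and $x_2$ agree. There are $M=kn/12$ marks in all, and $2^M=\Theta^{16}$. Independently choose uniform vectors $z_1,\dots,z_\Theta\in\ff_2^M$. In the coordinates \eqref{eqn.coords}, obtain $\omega^{\mu\nu}$ by adding $z_\mu$ to the $x_1$'s and $z_\nu$ to the $x_2$'s at the marked positions. This gives (1).

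Condition on $z_\mu$ and $z_\nu$. Let $\ell_i\le n/12$ be the number of marks of the $i$th diamond at which they differ. The diamonds of $\omega^{\mu\nu}$ are independent. In the $i$th diamond, the pair $(y_1,y_2)$, the vector $x_1$, and the difference $x_1-x_2$ are independent, and the first two are uniform. The difference has weight $2n/3+\ell_i$, and its distribution is invariant under permuting positions. So this diamond is uniform at distance $2n/3+\ell_i$. Taking $\mu=\nu$ gives (2).

Put $\ell=\sum_i\ell_i$. By \eqref{eqn.ratios}, the conditional probabilities of the two events in (3) are at most $(3/4)^\ell A^{-k}$ and $3^\ell D^{-k}$. If $\mu\ne\nu$, then $\ell$ is a sum of $M$ independent fair bits. Since $(7/8)^{16}<1/8$, we obtain
\[
  \mathbb{E}\big[(3/4)^\ell\big]=(7/8)^M\le\Theta^{-3}
  \qquad\text{and}\qquad
  \mathbb{E}\big[3^\ell\big]=2^M=\Theta^{16}.\qedhere
\]
\end{proof}

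\section{Building a query from diamonds}\label{sec.graph}

In this section we construct, for each $k\ge1$, a graph $G_k$ whose tree decompositions must choose among thirty options. Turning an inequality on a small graph into a statement about widths by means of scaffolding is also the method of Lanzinger, Merkl and Suciu \cite{LMS}, who likewise use a complete multipartite graph and connector vertices. Our scaffolding has the additional job of keeping the $x_1$'s apart from the $x_2$'s.

\subsection{Thirty options}

Take $27$ groups of $k$ diamonds. Let $m=27k$ be the number of diamonds, and let $\Gamma$ be the set of their $4m$ vertices. For $j=1,\dots,30$ we define a set $B_j\subseteq\Gamma$ and a number $v_j\in[0,2m]$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cll}
$j$ & $B_j$ & $v_j$\\ \hline
$1,\dots,27$ & the $x$-vertices of group $j$ and the $y$-vertices of all other groups & $(a+26+\gamma)k$\\
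$28$ & all $y_1$-vertices & $bm$\\
$29$ & all $y_2$-vertices & $bm$\\
$30$ & $\Gamma$ & $dm-18\gamma k$
\end{tabular}
\end{center}

\begin{lemma}\label{lem.average}
For every admissible $h$ on these diamonds, some $j$ satisfies $h(B_j)\le v_j-k/2300$.
\end{lemma}
\begin{proof}
Bound each $h(B_j)$ by subadditivity over the diamonds. Each diamond contributes to $\sum_jh(B_j)$ the left side of Lemma~\ref{lem.ineq}, together with $26$ copies of $h(y_1y_2)\le1$. So $\sum_jh(B_j)\le30m$. On the other hand, \eqref{eqn.tight} gives
\[
  \sum_jv_j=(a+26+2b+d)m+(27-18)\gamma k=30m+9\gamma k.
\]
Finally, $9\gamma/30>1/2300$.
\end{proof}

\subsection{The graph}

\begin{definition}[The graph $G_k$]\label{def.graph}
Add to $\Gamma$ the following disjoint sets of \emph{padding} vertices:
\begin{itemize}
\item two sets $Z_1,Z_2$ of size $6m$;
\item a set $P=\bigcup_jP_j$, where the $P_j$ are totally ordered by inclusion and $|P_j|=\lceil2m-v_j\rceil$, so that $|P|\le2m$;
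\item sets $S_j^i$ of size $14m$, for $1\le j\le30$ and $i=0,1,2$.
\end{itemize}
Put $S_j=S_j^0\cup S_j^1\cup S_j^2$ and $S=\bigcup_jS_j$. Define
\[
  K_j=K_j^0=(S\setminus S_j)\cup Z_1\cup Z_2\cup P_j\cup B_j,
\]
and for $i=1,2$,
\[
  K_j^i=\begin{cases}
    (K_j\setminus Z_i)\cup\{\text{all $x_i$-vertices}\}&\text{if }j\le27,\\
    K_j\setminus Z_i&\text{if }j\ge28.
  \end{cases}
\]
A \emph{link} is a pair $\{q,u\}$ with $q\in S_j^i$ and $u\in K_j^i$ for some $j$ and some $i\in\{0,1,2\}$. Put $W=1232m$. For each link, add $W^2$ new vertices, called its \emph{connectors}, each adjacent to the two ends of the link. The edges of $G_k$ are these edges and the edges of the diamonds.
\end{definition}

Links are not themselves edges, so an instance needs no table for them. We have $|S\setminus S_j|=87\cdot14m=W-14m$. Hence the number of padding vertices in $K_j$ is
\begin{equation}\label{eqn.padding}
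  p_j=\lceil W-v_j\rceil\le W.
\end{equation}

\subsection{Its tree decompositions}

\begin{proposition}[Querying is cheap]\label{prop.upper}
We have $\subw(G_k)\le W+2-k/2300$.
\end{proposition}
\begin{proof}
Given an admissible $h$, choose $j$ by Lemma~\ref{lem.average}. Let $\Gamma_j$ be the vertex set of group $j$ if $j\le27$, and let $\Gamma_j=\Gamma$ otherwise.

Start with a central bag $K_j^0$. Attach to it the three bags
\[
  K_j^1,\qquad K_j^2,\qquad O=(S\setminus S_j)\cup P\cup\Gamma_j.
\]
A vertex lying in two of these three also lies in $K_j^0$. For each $i\in\{0,1,2\}$ and $q\in S_j^i$, attach the bag $K_j^i\cup\{q\}$ to $K_j^i$. Now every vertex other than a connector occupies a nonempty subtree.

The diamond edges inside $\Gamma_j$ lie in $O$. If $j\le27$, the edges of the other groups lie in $K_j^1$ or $K_j^2$. Every link also lies in a bag: those defined by some $q\in S_j$ do so by construction, and the others have an end in $S\setminus S_j$, which is contained in every bag so far. So for each connector we can attach a bag consisting of it and the ends of its link. This completes a tree decomposition of $G_k$.

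By \eqref{eqn.padding}, the value of $h$ on $K_j^0$ or on $K_j^0\cup\{q\}$ is at most
\[
  p_j+h(B_j)+1\le W+2-k/2300.
\]
Every other bag has at most $(W-14m)+6m+2m+4m+1=W-2m+1$ vertices, so its value is smaller than this bound.
\end{proof}

\begin{proposition}[Every decomposition takes an option]\label{prop.structure}
Every tree decomposition of $G_k$ has a node $\tau$ for which one of the following holds.
\begin{enumerate}[(1)]
\item Its bag contains $W^2$ connectors or $W$ padding vertices.
\item Its bag contains some $K_j$. Moreover, if $j\le27$, then no branch at $\tau$ contains both an $x_1$-vertex and an $x_2$-vertex.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that no node satisfies (1). We use Lemma~\ref{lem.meet} repeatedly. The ends of each link meet, since otherwise all its connectors would lie in one bag.

We claim that $S\setminus S_j$ lies in a bag for some $j$. If some $S_j$ contains two vertices that do not meet, this holds because both are linked to all of $S\setminus S_j$. If no $S_j$ does, then the vertices of $S$ meet pairwise and any $j$ will do. Fix such a $j$.

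Each $S_j^i$ contains two vertices that do not meet. Otherwise the $W$ padding vertices in $(S\setminus S_j)\cup S_j^i$ would meet pairwise and lie in one bag. These two vertices are linked to all of $K_j^i$, so $K_j^i\subseteq\bag(\tau_i)$ for some node $\tau_i$.

Let $\tau$ be the median of $\tau_0,\tau_1,\tau_2$, that is, the node lying on all three paths between them. Every vertex of $K_j^0$ belongs to $K_j^1$ or $K_j^2$, and hence to $\bag(\tau)$.

Finally, let $j\le27$ and $i\in\{1,2\}$. All $x_i$-vertices lie in $\bag(\tau_i)$. If one of them is not in $\bag(\tau)$, then $\tau_i\neq\tau$, and it belongs to the branch containing $\tau_i$. Since $\tau$ lies between $\tau_1$ and $\tau_2$, no component of $T-\tau$ contains both of these nodes.
\end{proof}

In particular, every decomposition has a bag with at least $W-2m$ vertices. The admissible function $h(U)=|U|/2$ then shows that
\begin{equation}\label{eqn.unbounded}
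  \subw(G_k)\ge(W-2m)/2=615m.
\end{equation}

\section{Aggregation}\label{sec.agg}

We now show that no plan can realize the saving of $k/2300$ in Proposition~\ref{prop.upper}.

\subsection{The instances}

\begin{definition}[The instance $X_n$]
Each diamond of $G_k$ carries the word instance of Definition~\ref{def.word}. Each padding vertex has $\lfloor N^{1-1/W}\rfloor$ values, and each connector has $\lfloor N^{1/W}\rfloor$ values. The table of an edge at a connector is the full product.

A random answer of $X_n$ is \emph{typical} if it is typical in each group and uniform at each remaining vertex, all independently.
\end{definition}

Since $6^n\le N^{1-1/W}$, this instance has size $N$. In a typical answer, any $p\le W$ padding vertices take prescribed values with probability at most $N^{1-p+o(1)}$. Any $W^2$ connectors do so with probability at most $N^{-W+o(1)}$.

\subsection{The cost of aggregating}

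The proof below ends with the rank method of communication complexity \cite{MS}. In the usual way, we find a large diagonal matrix inside a problem about Hamming distance.

\begin{proposition}[Aggregation is expensive]\label{prop.lower}
Suppose that $1+1\neq1$ in $R$, and fix $k\ge1$ and $\eta>0$. For all sufficiently large $n$, every plan for $X_n$ over $R$ has cost greater than $N^{W-1-\eta}$.
\end{proposition}
\begin{proof}
Suppose that a plan has cost at most $N^{W-1-\eta}$. In each of its decompositions $T_i$, choose a node as in Proposition~\ref{prop.structure}, and expand $f_i$ into boxes at that node. This writes the constant function $1$ on $\Ans(X_n)$ as a sum of at most $N^{W-1-\eta}$ boxes.

Each box gets a \emph{kind} and a \emph{key}. In case (1) of the proposition, the kind is $0$ and the key is the given set of connectors or padding vertices. In case (2), the kind is $j$ and the key is $K_j$. A box prescribes values on its key. We say that an answer \emph{hits} the box if it takes these values. A box vanishes at every answer that does not hit it.

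Every value of one of these boxes is a summand of $1$, so we may apply the map $\chi$ of Lemma~\ref{lem.field}. Let $F_j\colon\Ans(X_n)\to\ff$ be the sum of $\chi\circ\beta$ over the boxes $\beta$ of kind $j$. Then
\begin{equation}\label{eqn.one}
  F_0+F_1+\dots+F_{30}=1.
\end{equation}
We will show that each $F_j$ vanishes at a typical answer with probability $1-o(1)$. This contradicts \eqref{eqn.one}.

Fix a group $g\le27$. Extend the matrix of Proposition~\ref{prop.matrix} for this group to a matrix $(\omega^{\mu\nu})$ of answers of $X_n$, by choosing independent typical values for all the other vertices and using them in every entry. Each diagonal entry is a typical answer of $X_n$.

\emph{Step 1: the chance of hitting one box.} Write $\varepsilon$ for a quantity of the form $N^{1-W+o(1)}$ that does not depend on the box. Recall from \eqref{eqn.padding} that $p_j+v_j\ge W$, and that $\Theta=N^{\gamma k}$.
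\begin{itemize}
\item \emph{Kinds $0$, $28$, $29$.} All entries agree on the key, and they hit the box with probability at most $\varepsilon$. For $j=28,29$ this is because the probability is at most
\[
  N^{1-p_j+o(1)}\,4^{-nm}=N^{1-p_j-v_j+o(1)}.
\]
\item \emph{Kind $30$.} By Proposition~\ref{prop.matrix}(2) and (3), each entry hits the box with probability at most
\[
  N^{1-p_{30}+o(1)}\,\Theta^{16}D^{-m}\le\varepsilon\,\Theta^{-2}.
\]
\item \emph{Kinds $j\le27$ with $j\neq g$.} The key contains no $x$-vertex of group $g$, so all entries agree on it. They hit the box with probability at most
\[
  N^{1-p_j+o(1)}\,A^{-k}N^{-26k}\le\varepsilon\,\Theta.
\]
\item \emph{Kind $g$.} By Proposition~\ref{prop.matrix}(3), each off-diagonal entry hits the box with probability at most
\[
  N^{1-p_g+o(1)}\,\Theta^{-3}A^{-k}N^{-26k}\le\varepsilon\,\Theta^{-2}.
\]
\end{itemize}

\emph{Step 2: all boxes at once.} The number of boxes times $\varepsilon$ is at most $N^{-\eta+o(1)}$, and the matrix has $\Theta^2$ entries. By the union bound and Markov's inequality, the following all hold with probability $1-o(1)$:
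\begin{enumerate}[(a)]
\item no entry hits a box of kind $0$, $28$, $29$ or $30$;
\item no off-diagonal entry hits a box of kind $g$;
\item at most $N^{-\eta/2}\Theta$ boxes of kinds $j\in\{1,\dots,27\}\setminus\{g\}$ are hit.
\end{enumerate}
By (a), each of $F_0,F_{28},F_{29},F_{30}$ vanishes at a typical answer with probability $1-o(1)$.

\emph{Step 3: rank.} Let $\beta$ be a box of kind $j\in\{1,\dots,27\}$. No branch at its node contains both an $x_1$-vertex and an $x_2$-vertex, and its condition on the bag is a product of conditions on single vertices. By Proposition~\ref{prop.matrix}(1), the value $\beta_{\mu\nu}=\beta(\omega^{\mu\nu})$ is therefore a function of $\mu$ times a function of $\nu$. So
\[
  \beta_{\mu\nu}\,\beta_{\mu'\nu'}=\beta_{\mu\nu'}\,\beta_{\mu'\nu}.
\]
As $\chi$ is multiplicative, all $2\times2$ minors of $(\chi(\beta_{\mu\nu}))$ vanish. This matrix has rank at most $1$ over $\ff$.

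Assume (a), (b) and (c), and consider the matrix $\big(F_g(\omega^{\mu\nu})\big)$. By \eqref{eqn.one}, (a) and (c), it is the all-ones matrix minus a sum of at most $N^{-\eta/2}\Theta$ matrices of rank at most $1$. By (b), it is diagonal. Hence at most $1+N^{-\eta/2}\Theta$ of its $\Theta$ diagonal entries are nonzero.

The probability that $F_g$ is nonzero at a typical answer equals the expected fraction of nonzero diagonal entries. It is thus at most $\Theta^{-1}+N^{-\eta/2}+o(1)=o(1)$. Since $g$ was arbitrary, we have the desired contradiction.
\end{proof}

Putting the two bounds together gives our main result. Its first part is the known upper bound, which we include for comparison.

\begin{theorem}[Aggregation costs more than querying]\label{thm.main}
Let $R$ be a commutative semiring.
\begin{enumerate}[(1)]
\item Suppose that $1+1=1$. For every graph $G$, every instance of size at most $N$ that has an answer admits a plan of cost at most $N^{\subw(G)+o(1)}$, and a tidy circuit of at most that size computing \eqref{eqn.agg}.
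\item Suppose that $1+1\neq1$. Let $k\ge10^5$, and let $n$ be a sufficiently large multiple of $192$. Then the instance $X_n$ of $G_k$, which has size $N=12^n$, admits no plan of cost at most
\[
  N^{(1+10^{-8})\subw(G_k)},
\]
and no tidy counting circuit of at most that size. Moreover, $\subw(G_k)\to\infty$ as $k\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), take the tree joins $J_i$ of Theorem~\ref{thm.panda}. Idempotence gives $\sum_i1_{J_i}=1$, so Example~\ref{ex.treejoin} yields a plan. Adding the results of dynamic programming on the nonempty $J_i$ yields a tidy circuit.

For (2), we have $W=33264k$. By Proposition~\ref{prop.upper},
\[
  (1+10^{-8})\subw(G_k)\le W+3-\Big(\frac1{2300}-\frac{33264}{10^8}\Big)k\le W+3-\frac{k}{10^4}\le W-7.
\]
Now apply Proposition~\ref{prop.lower} with $\eta=1$, together with Proposition~\ref{prop.circuit}. The last assertion is \eqref{eqn.unbounded}.
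\end{proof}

\begin{corollary}[Semiring algorithms]\label{cor.algorithms}
For $k$ and $n$ as in Theorem~\ref{thm.main}(2), every monotone circuit that counts the answers of $X_n$ has more than $N^{(1+10^{-8})\subw(G_k)}$ gates.

In particular, consider an algorithm that computes \eqref{eqn.agg} in every commutative semiring, and that obtains its result from $0$, $1$ and the attributes by addition and multiplication. There is no constant $C$ such that it uses $O(N^{\subw(G)+C})$ of these operations for every graph $G$, however much other computation it performs.
\end{corollary}
\begin{proof}
The first statement follows from Example~\ref{ex.monotone}. For the second, run the algorithm on $X_n$ in the polynomial semiring over $\nn$, with the indeterminate $t_r$ as the attribute of the row $r$. The operations it performs, together with $O(N)$ inputs, form a monotone counting circuit. Now take $k\ge10^5$ with $10^{-8}\subw(G_k)>C$.
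\end{proof}

\begin{remark}[The gap has the largest possible order]
Take a tree decomposition of a graph $G$ whose largest bag is as small as possible, say of size $l$. Listing all tuples at every bag gives a plan of cost at most $N^l$ over any semiring. The admissible function $h(U)=|U|/2$ shows that $l\le2\subw(G)$. So for graphs, the worst-case excess of the exponent of aggregation over submodular width is linear in the width. We have not tried to optimize the constant.
\end{remark}

\begin{remark}[Covers and partitions]
That a disjoint representation of a particular set can be much larger than an overlapping one is familiar from knowledge compilation \cite{BCMS}. Such a gap on one instance would not suffice here, because $\subw(G)$ is a worst case over all admissible functions. The instance has to exhibit the gap while being extremal for the query. This is the role of the equality \eqref{eqn.tight}.
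\end{remark}

\begin{remark}[What the theorem does not cover]\label{rem.scope}
Over a ring, a circuit may produce terms that are not answers and cancel them later. Fast matrix multiplication does this, and for some graphs it beats submodular width even for querying \cite{AHS}. Such circuits are not tidy. We claim no lower bound for them, or for unrestricted algorithms that return the number of answers of a single instance.
\end{remark}

\subsection{Conclusion}

In \cite{SGF}, data migration is built from disjoint unions rather than general colimits, and aggregation adds over the fibers of a function, which are again disjoint. The evaluation methods that reach submodular width use overlapping unions instead. We have shown that the overlaps are essential: they can be neither removed nor compensated for at the same cost, unless the semiring cannot see them.

It remains to identify the true exponent of aggregation. For idempotent semirings, circuit size is described by entropy \cite{FKZ}; our proof suggests that the general answer involves matrix rank as well. It would be interesting to know the smallest graph for which the exponent exceeds submodular width, and whether the ratio between the two is bounded when tables may have any number of columns. Finally, one would like to know whether a standard hypothesis of fine-grained complexity extends the separation to all counting algorithms.

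\end{document}
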